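# Exact conditions for comonadic Feferman–Vaught–Mostowski and Courcelle theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakl, Marsden and Shah derive Feferman–Vaught–Mostowski (FVM) theorems, and an abstract Courcelle theorem, from Kleisli laws satisfying a smoothness condition. We replace smoothness by a necessary and sufficient condition. For the Ehrenfeucht–Fraïssé, pebbling and modal comonads, an operation with a Kleisli law has an FVM theorem for the full logic exactly when it is insensitive to replacing each element by many copies. On finite structures two copies suffice, provided the operation has subexponential growth, and this growth bound is optimal.

We deduce a Courcelle theorem without smoothness or equalisers. Finally, we show that Kleisli laws alone give no such theorem: model checking can then be undecidable.

## 1 Introduction

Game comonads [1, 3] turn the plays of a model comparison game into a structure. Equivalence in a counting logic becomes isomorphism in the Kleisli category. Equivalence in the full logic becomes the existence of a span of open pathwise-embeddings between cofree coalgebras. The features shared by the main examples are axiomatised by arboreal categories [2, 9].

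Jakl, Marsden and Shah [7] brought composition methods into this programme. A Kleisli law for an operation $H$ gives an FVM theorem for counting logic. For the full logic they lift $H$ to all coalgebras, using equalisers, and require the lifting to be *smooth*. They give two axioms that imply smoothness, and deduce an abstract Courcelle theorem covering monadic second-order logic (MSO). Their later account [8] also reaches the full logic through two additional sufficient conditions. To our knowledge, no exact condition has been given.

Our aim is to supply one. Let $A[K]$ be the structure in which each element of $A$ is replaced by $K$ indistinguishable copies. We show that an operation with a Kleisli law has an FVM theorem for the full logic if and only if $H(\vec A[K])$ is equivalent to $H(\vec A)$ for infinite $K$ (theorem 6). On finite structures the exact condition is the case $K=2$, as long as $H$ has subexponential growth (theorem 7). This fails for an operation of size $O(2^N)$.

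Secondly, we show that smoothness on cofree coalgebras does not depend on the Kleisli law at all. It follows from, and is usually equivalent to, preservation of strong surjections by $H$ (theorem 9 and corollary 10). This test applies to an MSO operation that provably lies beyond the axioms of [7].

These results yield a stronger abstract Courcelle theorem (theorem 16). The ideal statement would assume nothing but a Kleisli law, and we show that it is false (theorem 18). Our results require the input comonads to be *tree-like*. All the game comonads of [7] are, and some such requirement is needed (example 13).

Several ingredients are borrowed. Making bisimilar trees isomorphic by copying is the $\omega$-expansion of Janin and Walukiewicz [10]. Strong surjections are classical in equality-free logic [4]. The passage from coalgebras to trees comes from [2, 13], and supports for set functors go back to Trnková [14]. The tree automaton argument is standard [5, 12], and a logic-free form of it is given in [6].

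## 2 Preliminaries

### 2.1 Game comonads

Structures are relational, and may have constants and several sorts. A homomorphism is *strong* if it reflects all relations. We use the following comonads from [1, 3, 7].

- A play of $\mathbb E_k$ is a list of at most $k$ elements.
- A play of $\mathbb P_k$ is a finite list of moves $(p,a)$, where $p$ is one of $k$ pebbles.
- A play of $\mathbb M_k$ is a walk of at most $k$ steps from the distinguished constant.

In each case $\mathbb CA$ consists of the constant symbols and the non-empty plays, and the counit $\varepsilon$ returns the last element of a play. A relation holds of a tuple when it holds of its image under $\varepsilon$ and the plays involved are pairwise comparable in the prefix order. For $\mathbb P_k$, the last pebble of each of these plays must not be reused in a longer one. For $\mathbb M_k$, the binary relation only joins a play to its one-step extensions.

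The variant $\mathbb E_k^{\mathrm{nc}}$ plays only non-constant elements, and is defined on the homomorphisms that send non-constants to non-constants. We call these four families the *standard* comonads.

### 2.2 Open maps and logical equivalences

As in [7], every base category has a proper factorisation system, and every comonad preserves its embeddings. The system then lifts to coalgebras. For structures, the embeddings are the strong injections. Recall that if $gf$ is an embedding, then so is $f$.

A *path* is a coalgebra whose subobjects form a finite chain. A coalgebra morphism $h\colon X\to Y$ is a *pathwise-embedding* if $he$ is an embedding for every embedding $e\colon P\to X$ of a path. It is *open* if, whenever $he=gj$ for embeddings $e\colon P\to X$, $j\colon P\to Q$ and $g\colon Q\to Y$ of paths, some $d$ satisfies $dj=e$ and $hd=g$. We abbreviate open pathwise-embedding to *o.p.e.* These morphisms include the isomorphisms and are closed under composition.

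Let $F$ be the cofree coalgebra functor. We identify the Kleisli category with the full subcategory of cofree coalgebras. Write $A\cong_{\mathsf{Kl}}B$ if $FA\cong FB$, and $A\leftrightarrow B$ if there is a span of o.p.e.s $FA\leftarrow R\to FB$.

For finite signatures, $\leftrightarrow_{\mathbb E_k}$ is agreement on equality-free sentences of quantifier rank at most $k$ [3]. Other logics are handled by translations. In particular, let $\mathfrak t^eA$ be the two-sorted structure of elements and subsets of $A$, with membership and a relation $I$ for equality of elements. Then $A\equiv_{\mathrm{MSO}_k}B$ if and only if $\mathfrak t^eA\leftrightarrow\mathfrak t^eB$, for either $\mathbb E_k$ or $\mathbb E_k^{\mathrm{nc}}$ [7, §4.2].

### 2.3 Kleisli laws and smoothness

Let $\mathbb C_i$ and $\mathbb D$ be comonads on $\mathcal C_i$ and $\mathcal D$, and let $H\colon\prod_i\mathcal C_i\to\mathcal D$ be a functor. A *Kleisli law* is a natural transformation $\kappa\colon\mathbb DH\to H\prod_i\mathbb C_i$ satisfying:

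- **(F1)** $H(\vec\varepsilon)\circ\kappa=\varepsilon$.
- **(F2)** $H(\vec\delta)\circ\kappa=\kappa\circ\mathbb D\kappa\circ\delta$.

Kleisli laws correspond to functors $\overline H$ between the Kleisli categories with $\overline H(\overrightarrow{Ff})=FH(\vec f)$ [7, §3.2]. In particular, $H$ then preserves $\cong_{\mathsf{Kl}}$. An *FVM theorem* for $H$ states that $H$ preserves $\leftrightarrow$.

Given suitable equalisers, [7, §3.3] defines $\widehat H$ on coalgebras $(A_i,\alpha_i)$ as the equaliser of $F\kappa\circ\delta$ and $FH(\vec\alpha)$. There is a natural isomorphism $\widehat H(\overrightarrow{FA})\cong FH(\vec A)$. The law is *smooth* if $\widehat H$ preserves o.p.e.s. By [7, §3.5], the following axioms imply that the law is smooth and that $\widehat H$ preserves pathwise-embeddings.

- **(S1)** $H$ preserves embeddings.
- **(S2)** Every path embedding into $\widehat H(\vec X)$ factors through $\widehat H(\vec e)$ for a least tuple $\vec e$ of path embeddings.

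## 3 Comonadic FVM theorems

### 3.1 A motivating example

Kleisli laws can exist for trivial reasons. Let $\eta(a)=[a]$.

**Lemma 1.** *Let the $\mathbb C_i$ be Ehrenfeucht–Fraïssé comonads over signatures without constants. If $H$ factors through the underlying sets, then $H(\vec\eta)\circ\varepsilon$ is a Kleisli law, for any $\mathbb D$.*

Take $\mathbb E_k$ on both sides. Let $H$ send a set $X$ to $X\times X$, with a unary relation $P$ marking the diagonal. All non-empty sets are $\leftrightarrow$-equivalent, but only $H(1)$ among their images satisfies $\forall x\,Px$. So $H$ has a Kleisli law and no FVM theorem.

Now let $H_*$ add one further unmarked point. Both colours occur in $H_*(X)$ whenever $X$ is non-empty, so $H_*$ has an FVM theorem. Yet no Kleisli law for $H_*$ is smooth, because the image of the map $2\to1$ does not reflect $P$.

The difference is that $H$ notices when an element is duplicated, whereas $H_*$, up to equivalence, does not. We show that this is the only obstruction.

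### 3.2 Tree-like comonads and blow-ups

For a coalgebra $X$, let $T(X)$ be the poset of its subobjects that are paths, each labelled by its isomorphism type. If $T(X)$ has a least element, it is a tree. We write $T(A)$ for $T(FA)$.

A *tree map* preserves the root, children and labels. A tree map $\phi$ is *open* if, for each node $u$, every child of $\phi(u)$ has a preimage among the children of $u$. It is a *$K$-cover* if there are always exactly $|K|$ such preimages. For example, let $T\otimes K$ consist of the nodes of $T$ with each step from the root tagged by an element of $K$. Then $T\otimes K\to T$ is a $K$-cover.

A *bisimulation* between two trees is a set of pairs of equally labelled nodes of equal height that contains the roots, is closed under parents, and has open projections.

**Definition 2.** A comonad is *tree-like* if it satisfies the following.

- **(G1)** Each $T(X)$ is a set with a least element, and $X$ is the colimit of $T(X)$. There is at most one embedding between two paths.
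- **(G2)** For each object $A$ and non-empty set $K$ there is a chosen *blow-up* $\pi\colon A[K]\to A$, such that $F\pi$ is a pathwise-embedding inducing a $K$-cover $T(A[K])\to T(A)$.

For the standard comonads, fix $0\in K$. Let $A[K]$ have universe $A\times K$, relations pulled back along the projection, and constants $(c^A,0)$. For $\mathbb E_k^{\mathrm{nc}}$, copy only the non-constant elements. Every relation is pulled back, including the relation $I$ that stands for equality.

**Lemma 3.** *The standard comonads are tree-like, with $T(A[K])=T(A)\otimes K$.*

**Lemma 4.** *Under (G1), pathwise-embeddings $X\to Y$ correspond bijectively and functorially to tree maps $T(X)\to T(Y)$. The two notions of openness agree.*

**Proposition 5.** *For a tree-like comonad, the following are equivalent.*

1. *$A\leftrightarrow B$.*
2. *There is a bisimulation between $T(A)$ and $T(B)$.*
3. *$A[K]\cong_{\mathsf{Kl}}B[K]$ for every infinite $K$ at least as large as $T(A)$ and $T(B)$.*

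*In particular, $\leftrightarrow$ is an equivalence relation.*

### 3.3 FVM theorems from blow-ups

We write $\vec A[K]$ for the tuple of the $A_i[K]$.

**Theorem 6.** *Let $(\mathbb C_i)$ be any set-indexed family of tree-like comonads, and let $\leftrightarrow_{\mathbb D}$ be transitive. Let $H$ be any operation on objects that preserves $\cong_{\mathsf{Kl}}$, such as a functor with a Kleisli law. Then $H$ preserves $\leftrightarrow$ if and only if*
$$H(\vec A[K])\leftrightarrow H(\vec A)\quad\text{for all }\vec A\text{ and all infinite }K.$$
*For objects with countable trees, the same equivalence holds with $K=\mathbb N$ alone.*

The condition involves no lifting to coalgebras, and no property of the Kleisli law beyond its existence.

### 3.4 Finite structures

Theorem 6 passes through infinite structures, even when the inputs are finite. This can be avoided if $H$ does not grow too fast. For finite $\vec A$, let $N=\sum_i|A_i|$. We say that $H$ has *subexponential growth* if $|H(\vec A)|\le2^{o(N)}$, with $H(\vec A)$ always finite.

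**Theorem 7.** *Let $\mathbb C_1,\dots,\mathbb C_n$ and $\mathbb D$ be standard, and let $l$ be the resource parameter of $\mathbb D$. Let $H$ be a functor with a Kleisli law.*

1. *If $H$ has subexponential growth, then it preserves $\leftrightarrow$ on finite structures if and only if $H(\vec A[2])\leftrightarrow H(\vec A)$ for all finite $\vec A$.*
2. *If $|H(\vec A)|\le c(N+1)^d$, then $\vec A\mapsto H(\vec A[m])$ preserves $\leftrightarrow$ on finite structures for every $m>(l+1)d$.*

The second item assumes no invariance. Every Kleisli law of polynomial growth gives an FVM theorem after one fixed finite blow-up of the inputs.

**Proposition 8.** *There is a binary functor with a Kleisli law between standard comonads, and with $|H(\vec A)|=2^{N+1}+4$, such that $H(\vec A[K])\leftrightarrow H(\vec A)$ for all finite $\vec A$ and $K$, but $H$ does not preserve $\leftrightarrow$ on finite structures.*

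So the growth bound in theorem 7 cannot be relaxed to $2^{O(N)}$.

### 3.5 A practical axiom for smoothness

We next characterise smoothness on cofree coalgebras. Here $\mathbb D$ is arbitrary.

**Theorem 9.** *Let the $\mathbb C_i$ be tree-like and let $H$ have a Kleisli law. The following are equivalent, and imply that $H$ preserves $\leftrightarrow$.*

1. *$\overline H$ preserves o.p.e.s.*
2. *$FH(\vec\pi)$ is an o.p.e. for all blow-ups $\vec\pi\colon\vec A[K]\to\vec A$.*

*If there are finitely many $\mathbb C_i$, all standard, and item 2 holds just for $K=2$ and finite $\vec A$, then $H$ preserves $\leftrightarrow$ on finite structures.*

Every smooth law satisfies item 2, which does not mention the law. For standard comonads we can remove the comonads from the condition too.

**Corollary 10.** *Let all the comonads be standard, and let $H$ have a Kleisli law. If $H$ preserves strong surjections, then $\overline H$ preserves o.p.e.s, and $H$ preserves $\leftrightarrow$. Conversely, suppose $\mathbb D$ is $\mathbb E_l$, $\mathbb E_l^{\mathrm{nc}}$ or $\mathbb P_l$, and no output relation has arity above $l$. If $\overline H$ preserves o.p.e.s, then $H$ preserves strong surjections.*

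Disjoint unions, products, edge creation and relabelling visibly preserve strong surjections. So does the identity functor. Hence every comonad morphism between standard comonads, over the same category, induces a translation between the full logics.

### 3.6 Example: apex creation

For a digraph $A$, let $\operatorname{apex}(A)$ add a vertex $c$, joined in both directions to each vertex that has an out-neighbour.

**Proposition 11.** *Let $k\ge2$. There is a functor $H^{\mathfrak t}$ on two-sorted structures that has a Kleisli law for $\mathbb E_k$, preserves strong surjections, and satisfies $H^{\mathfrak t}\mathfrak t^eA\cong\mathfrak t^e\operatorname{apex}(A)$. Hence $\operatorname{apex}$ preserves $\equiv_{\mathrm{MSO}_k}$.*

*No functor on two-sorted structures with $H^{\mathfrak t}\mathfrak t^eA\leftrightarrow\mathfrak t^e\operatorname{apex}(A)$ for all $A$ has a Kleisli law for $\mathbb E_k$ satisfying (S1) and (S2).*

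### 3.7 Other examples

The next three examples, verified in the appendix, mark the limits of the results above.

**Example 12 (Axiom (F2) is needed).** For $k\ge6$, a version of the non-empty powerset functor preserves strong surjections and has a natural $\kappa$ satisfying (F1), but does not preserve $\leftrightarrow_{\mathbb E_k}$. It therefore has no Kleisli law. Compare the no-go theorems of Karamlou and Shah [11].

**Example 13 (Axiom (G1) is needed).** Theorem 6 fails when the input comonad is the identity comonad on digraphs, although this comonad has blow-ups.

**Example 14 (Smoothness asks for too much).** There is a Kleisli law for $\mathbb E_2$ on sets that satisfies the conditions of theorem 9 but is not smooth. So item 1 of that theorem cannot be extended to all coalgebras.

## 4 Comonadic Courcelle theorems

Following [7, §5], a *presentation* consists of finitely many signatures, finitely many generating structures, and finitely many finitary operations between structures of these signatures. Each signature comes with a translation $\mathfrak t$ into the base category of a comonad. Write $A\leftrightarrow^{\mathfrak t}B$ for $\mathfrak tA\leftrightarrow\mathfrak tB$. A set of terms is *invariant* if membership depends only on the signature and the $\leftrightarrow^{\mathfrak t}$-class of a term's value.

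**Definition 15.** An operation $H$ is *admissible* if there is a functor $H^{\mathfrak t}$ with a Kleisli law such that
$$H^{\mathfrak t}\big(\overrightarrow{\mathfrak tA}[K]\big)\leftrightarrow\mathfrak tH(\vec A)\quad\text{for all }\vec A\text{ and all infinite }K.$$

The theorem of [7] asks instead for a smooth law and maps $\theta\colon H^{\mathfrak t}(\overrightarrow{\mathfrak tA})\to\mathfrak tH(\vec A)$ with $F\theta$ an o.p.e. This implies admissibility, as $F\theta\circ FH^{\mathfrak t}(\vec\pi)$ is then an o.p.e.

**Theorem 16.** *Consider a presentation with tree-like comonads and admissible operations. If the values of terms fall into finitely many $\leftrightarrow^{\mathfrak t}$-classes, then every invariant set of terms is decidable in linear time. Otherwise some invariant set of terms is undecidable.*

For tree-like comonads this strengthens the Courcelle theorem of [7]. Smoothness is weakened, equalisers are not needed, and finite type is replaced by a necessary and sufficient condition.

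**Corollary 17.** *Consider a presentation over finite signatures. Suppose each operation $H$ has a functor $H^{\mathfrak t}$ with a Kleisli law for $\mathbb E_k$, or for $\mathbb E_k^{\mathrm{nc}}$, such that $H^{\mathfrak t}(\overrightarrow{\mathfrak t^eA})\leftrightarrow\mathfrak t^eH(\vec A)$. Suppose also that one of the following holds for each $H$.*

1. *$H^{\mathfrak t}$ preserves strong surjections.*
2. *All values of terms are finite, $H^{\mathfrak t}$ has subexponential growth, and $H^{\mathfrak t}(\vec C[2])\leftrightarrow H^{\mathfrak t}(\vec C)$ for finite $\vec C$.*

*Then every MSO sentence of rank at most $k$ can be evaluated on the value of a term in time linear in the size of the term.*

Invariance under blow-ups cannot be dropped, even in the presence of (S1).

**Theorem 18.** *There is a first-order sentence $\varphi$ of rank 2 such that, for every set $L$ of positive integers, some presentation has the following properties.*

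1. *It has a one-point generator and two unary operations $S$ and $D_L$. These preserve finiteness, and are computable if $L$ is.*
2. *Each operation $H$ has a functor $H^{\mathfrak t}$ that preserves embeddings, has a Kleisli law for every $\mathbb E_k$, and satisfies $H^{\mathfrak t}\mathfrak t^e=\mathfrak t^eH$.*
3. *$D_L(S^{n-1}(1))\models\varphi$ if and only if $n\in L$.*

Thus model checking can be undecidable. With computable operations, it can exceed any prescribed computable time bound.

## 5 Conclusion

We have determined when a Kleisli law between tree-like comonads yields an FVM theorem for the full logic: the operation must be invariant under blow-ups. On finite structures of the standard comonads, a single doubling test is exact throughout the subexponential range. The resulting Courcelle theorem needs no analysis of coalgebras, and it fails if the invariance is removed.

Comonads without blow-ups are outside our results, and it would be useful to know what replaces blow-ups for guarded logics. We also leave open whether preservation of strong surjections in corollary 17 forces bounded clique-width on classes of finite graphs, once $k$ is large enough.

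## A Omitted proofs

### A.1 Proofs for sections 3.1 and 3.2

**Proof of lemma 1.** The functions $\eta$ are natural, with $\varepsilon\eta=\mathrm{id}$ and $\delta\eta=\eta\eta$. This gives naturality and (F1). For (F2), naturality of the counit of $\mathbb D$ gives
$$\kappa\circ\mathbb D\kappa\circ\delta=H(\vec\eta)\circ\kappa=H(\overrightarrow{\eta\eta})\circ\varepsilon=H(\vec\delta)\circ\kappa.\qquad\square$$

**Proof of lemma 3.** A coalgebra is a structure whose non-constant elements carry a forest order, with pebble indices in the case of $\mathbb P_k$. The non-constant entries of each related tuple lie on one branch [3, 7]. Its subobjects are the down-closed subsets containing the constants.

A path subobject therefore consists of the constants and a finite, possibly empty, initial segment of a branch. Embeddings between paths preserve depth, so they are unique. Every element and every related tuple lies in a path, so compatible morphisms on the paths glue uniquely. This proves (G1).

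The nodes of $T(A)$ are the plays in $A$, including the empty one. A play in $A[K]$ is a play in $A$ with each move tagged by an element of $K$. Tags do not affect relations, which proves (G2). $\square$

**Proof of lemma 4.** A pathwise-embedding $h$ sends a node $e\colon P\to X$ to $he$. The nodes below each of these are the subobjects of $P$, so this is a tree map.

Conversely, let $\phi$ be a tree map. For $e\colon P\to X$, the node $\phi(e)$ has a unique representative with domain $P$. If $e'=ej$, then $\phi(e')$ factors through $\phi(e)$ by an embedding of paths, which must be $j$. So the $\phi(e)$ form a cocone, and there is a unique $h$ with $he=\phi(e)$ for all $e$. The correspondence clearly respects composition.

A square $he=gj$ is a node $e$ together with a descendant $g$ of $he$. A filler is an embedding, so it is a descendant of $e$ lying over $g$. Any such descendant is a filler, by uniqueness of embeddings between paths. Finally, descendants lift if and only if children do. $\square$

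**Lemma A.1.** *Let $V\to T$ be a $K$-cover and $W\to T$ an open tree map. Suppose each node of $W$ has at most $|K|$ children.*

1. *There are tree maps $s\colon W\to V$ and $r\colon V\to W$ over $T$ with $rs=\mathrm{id}$.*
2. *If $K$ is infinite, then $V\cong W\otimes K$ over $T$.*

**Proof.** All maps are built by induction on height. They preserve labels because they are maps over $T$.

For item 1, suppose $s(w)=v$. For each child $t$ of their common image, inject the children of $w$ over $t$ into the children of $v$ over $t$. This defines an injective $s$. Now suppose $r(v)=w$. Send a child of $v$ of the form $s(w')$ to $w'$. In that case $v$ is the image under $s$ of the parent of $w'$, so this parent is $w$. Send any other child of $v$ to a child of $w$ over the same node of $T$, which exists by openness.

For item 2, the children of a node of $W\otimes K$ over a given child in $T$ form a set $J\times K$ with $1\le|J|\le|K|$. So $W\otimes K\to T$ is a $K$-cover. Any two $K$-covers of $T$ are isomorphic over $T$, by matching these sets of children level by level. $\square$

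**Proof of proposition 5.** Given a span $FA\leftarrow R\to FB$ of o.p.e.s, the image of $T(R)$ in $T(A)\times T(B)$ is a bisimulation, by lemma 4.

Given a bisimulation $W$ and a set $K$ as in item 3, lemma A.1 yields
$$T(A[K])\cong W\otimes K\cong T(B[K]).$$
By lemma 4, $A[K]\cong_{\mathsf{Kl}}B[K]$.

Given item 3, $FA\leftarrow F(A[K])\cong F(B[K])\to FB$ is a span of o.p.e.s. Transitivity follows from item 3 by taking $K$ large enough for three objects. $\square$

### A.2 Proofs for sections 3.3 and 3.4

**Proof of theorem 6.** The condition is necessary because $A[K]\leftrightarrow A$. Conversely, let $A_i\leftrightarrow B_i$ for all $i$. Take an infinite $K$ at least as large as all their trees. By proposition 5,
$$H(\vec A)\leftrightarrow H(\vec A[K])\cong_{\mathsf{Kl}}H(\vec B[K])\leftrightarrow H(\vec B).$$
If the trees are countable, we may take $K=\mathbb N$. $\square$

**Proof of theorem 7.** Identify $m$ with the pointed set $\{0,\dots,m-1\}$. The standard blow-up $A[-]$ is a functor on pointed sets. Fix a finite $\vec A$ and put $G(m)=H(\vec A[m])$.

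For $m\le m'$, the map $G(m)\to G(m')$ is a split monomorphism, hence an embedding. We treat it as an inclusion and put $G=\bigcup_mG(m)$. The pointed self-maps of $\mathbb N$ act on $G$ by endomorphisms.

*Step 1: supports are bounded.* For a finite $S\subseteq\mathbb N\setminus\{0\}$, let $r_S$ fix $S$ and send everything else to $0$. We have $r_Sr_{S'}=r_{S\cap S'}$. So each $x\in G$ has a least $S$ with $r_Sx=x$, which we call $\operatorname{supp}x$. Moreover, $x\in G(m)$ if and only if $\operatorname{supp}x\subseteq m$.

For a pointed permutation $g$ we have $gr_Sg^{-1}=r_{g[S]}$, so $\operatorname{supp}(gx)=g[\operatorname{supp}x]$. If $g$ fixes $S=\operatorname{supp}x$ pointwise, then $gr_S=r_S$, so $gx=x$.

If some support has size $s$, it follows that $|G(m)|\ge\binom{m-1}{s}$ for all $m$. In particular $|G(2s+1)|\ge2^s$, while $\vec A[2s+1]$ has at most $(2s+1)N$ elements. Subexponential growth therefore bounds $s$ by some $d$, depending on $\vec A$. Under the hypothesis of item 2, letting $m\to\infty$ shows that the given exponent $d$ is such a bound.

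*Step 2: $G(m)\leftrightarrow G$ for $m>(l+1)d$.* The *live* elements of a play are all its letters for $\mathbb E_l$ and $\mathbb E_l^{\mathrm{nc}}$, the currently pebbled elements for $\mathbb P_l$, and the last element for $\mathbb M_l$. There are at most $l$ of them. Whether a move is legal, and which relations it adds to the label, depends only on that move, the constants and the live elements.

We build a bisimulation between plays $w$ in $G(m)$ and $w'$ in $G$. We maintain a pointed permutation $g$ that carries each live element of $w$ to the corresponding live element of $w'$. Initially $g$ is the identity. Responses use the same pebble, where relevant.

A move $x$ in $G(m)$ is answered by $gx$. Now consider a move $x'$ in $G$. The supports of the live elements of $w$ lie in $\{1,\dots,m-1\}$, and contain at most $ld$ points in total. Since $m-1\ge(l+1)d$, some pointed permutation $h$ fixes these points and moves $\operatorname{supp}(g^{-1}x')$ into $m$. Answer with $hg^{-1}x'\in G(m)$, and replace $g$ by $gh^{-1}$.

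Permutations act by automorphisms, so the responses are legal and the labels agree. Proposition 5 now applies.

*Step 3: equivalent inputs give Kleisli-isomorphic unions.* Let $A_i\leftrightarrow B_i$ be finite, and let $G'$ be the union built from $\vec B$. Choose bisimulations $W_i$. The number of children of their nodes has a common finite bound $b\ge1$.

In the proof of lemma A.1(2), enumerate each $J$ from $0$, and identify $J\times\mathbb N$ with $\mathbb N$ by $(j,\lambda)\mapsto|J|\lambda+j$. This gives isomorphisms
$$T(A_i)\otimes\mathbb N\cong W_i\otimes\mathbb N\cong T(B_i)\otimes\mathbb N.$$
In both directions, plays with all tags below $m$ go to plays with all tags below $bm$.

By lemma 4, the restrictions are Kleisli morphisms
$$\vec u_m\colon\vec A[m]\to\vec B[bm],\qquad\vec v_m\colon\vec B[m]\to\vec A[bm].$$
They commute with the inclusions, and both $\vec v_{bm}\vec u_m$ and $\vec u_{bm}\vec v_m$ are inclusions. The functor $\overline H$ preserves these equations and sends inclusions to inclusions. Plays are finite, so $FG=\bigcup_mFG(m)$, and likewise for $G'$. Hence the morphisms $\overline H(\vec u_m)$ and $\overline H(\vec v_m)$ glue to mutually inverse morphisms between $FG$ and $FG'$.

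*Step 4: conclusion.* For $m$ large enough for both tuples,
$$H(\vec A[m])\leftrightarrow G\cong_{\mathsf{Kl}}G'\leftrightarrow H(\vec B[m]).$$
With the uniform bound $d$ from step 1, this proves item 2.

For item 1, necessity is clear. For sufficiency, $A[2^j][2]\cong A[2^{j+1}]$, so the hypothesis gives $H(\vec A[2^j])\leftrightarrow H(\vec A)$ for all $j$, and likewise for $\vec B$. Take $m=2^j$ large. $\square$

The following construction serves for both proposition 8 and theorem 18. For a set $Z$, let $\Pi Z=\mathcal P(Z)\cup\{\bot\}$. A function $f$ fixes $\bot$, and sends $S$ to $f[S]$ if $f$ is injective on $S$, and to $\bot$ otherwise. This makes $\Pi$ a functor.

Suppose some subsets are *marked*, in a way that is preserved by injective images. Define an $\{E,P,Q\}$-structure $D(Z)$ as follows.

- The lower vertices are $\Pi Z\cup\{*\}$. The upper vertices are a second copy of $\Pi Z$.
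- There is an edge from every lower vertex to every upper vertex, except from a set $S$ to a set $S'$ when $S$ is not a proper subset of $S'$.
- $P$ holds at the lower $\bot$ and at the marked lower sets. $Q$ holds only at the upper $\bot$.

With $*$ fixed by all maps, $D$ is a functor. Indeed, if $S\subsetneq S'$, then either $S'$ is sent to $\bot$ or $f[S]\subsetneq f[S']$. The set $Z$ is the only lower vertex all of whose successors satisfy $Q$. Hence
$$\varphi:=\exists x\,\big(Px\wedge\forall y\,(Exy\to Qy)\big)$$
holds in $D(Z)$ if and only if $Z$ is marked.

**Proof of proposition 8.** Use $\mathbb E_k$ on sets for the two inputs, and $\mathbb M_2$ for the output. Mark $S\subseteq X+Y$ if $|S\cap X|=|S\cap Y|$. Let $H(X,Y)$ be $D(X+Y)$ together with a distinguished root that has an edge to every lower vertex. This functor has the stated size, and it has a Kleisli law by lemma 1.

Every lower vertex has a successor in $Q$. Up to bisimilarity, it is therefore determined by whether it satisfies $P$ and whether it has a successor outside $Q$. The two kinds with such a successor are always present, as $\bot$ and $*$. The only vertex without one is $X+Y$.

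So the $\leftrightarrow$-class of $H(X,Y)$ records exactly whether $|X|=|Y|$. Finite blow-ups do not change this. However, $1\leftrightarrow2$, while $H(1,1)\not\leftrightarrow H(1,2)$. $\square$

### A.3 Proofs for section 3.5

**Lemma A.2.** *Let $h\colon X\to Y$ be an o.p.e. Suppose $s\colon Z\to X$ and $r\colon X\to Z$ satisfy $rs=\mathrm{id}$ and $hsr=h$. Then $hs$ is an o.p.e.*

**Proof.** The split monomorphism $s$ is an embedding, so $hs$ is a pathwise-embedding. Given a square $hse=gj$, openness of $h$ yields $d$ with $dj=se$ and $hd=g$. Then $rd$ is the required filler. $\square$

**Proof of theorem 9.** Item 1 implies item 2, since each $F\pi$ is an o.p.e.

Assume item 2, and let $f_i\colon FA_i\to FB_i$ be o.p.e.s. For large $K$, lemmas A.1(1) and 4 give $s_i\colon FA_i\to F(B_i[K])$ and $r_i\colon F(B_i[K])\to FA_i$ with
$$r_is_i=\mathrm{id},\qquad F\pi_i\circ s_i=f_i,\qquad f_ir_i=F\pi_i.$$
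Apply $\overline H$, and then lemma A.2 with $h=FH(\vec\pi)$. This shows that $\overline H(\vec f)$ is an o.p.e.

If $A_i\leftrightarrow B_i$ for all $i$, then for large $K$ we obtain a span of o.p.e.s
$$FH(\vec A)\leftarrow FH(\vec A[K])\cong FH(\vec B[K])\to FH(\vec B).$$

For the finite statement, composition gives item 2 for every $K=2^j$ and finite $\vec A$. Let $A_i\leftrightarrow B_i$ be finite, with bisimulations $W_i$. Take $K=2^j$ bounding the number of children of their nodes. Lemma A.1(1) exhibits $W_i$ as a retract of $T(A_i[K])$ by maps $s_i,r_i$, and as a retract of $T(B_i[K])$ by maps $s_i',r_i'$.

The tree maps $s_i'r_i$ and $s_ir_i'$ are Kleisli morphisms, by lemma 4. Let $u$ and $v$ be the images under $\overline H$ of the two tuples they form. Then $uvu=u$ and $vuv=v$. The idempotents $vu$ and $uv$ satisfy
$$FH(\vec\pi)\circ vu=FH(\vec\pi),\qquad FH(\vec\pi')\circ uv=FH(\vec\pi'),$$
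where $\vec\pi'$ is the blow-up of $\vec B$.

Factor $vu=\mu q$ through a coalgebra $Z$, with $q$ a quotient and $\mu$ an embedding. Cancelling in $\mu q\mu q=\mu q$ gives $q\mu=\mathrm{id}$. By lemma A.2, $FH(\vec\pi)\circ\mu\colon Z\to FH(\vec A)$ is an o.p.e. In the same way, $uv=\mu'q'$ gives an o.p.e. $Z'\to FH(\vec B)$. Finally, $q'u\mu$ and $qv\mu'$ are mutually inverse, so $Z\cong Z'$. $\square$

**Proof of corollary 10.** If $q$ is a strong surjection, then $Fq$ is an o.p.e. for every standard comonad. Strength preserves labels, and strength with surjectivity lets us lift each legal move. Blow-ups are strong surjections, so the first claim follows from theorem 9.

For the converse, let $\vec q$ be a tuple of strong surjections. Then $FH(\vec q)=\overline H(\overrightarrow{Fq})$ is an o.p.e. One-move plays lift and constants are preserved, so $H(\vec q)$ is surjective. Any tuple of length at most $l$ consists of constants and live elements of a single play, so $H(\vec q)$ is strong. $\square$

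### A.4 Proofs for sections 3.6 and 3.7

**Proof of proposition 11.** Let $C$ be a two-sorted structure. The element sort of $H^{\mathfrak t}C$ is that of $C$ with $c$ added, and its set sort consists of the pairs $(M,i)$ with $i\in\{0,1\}$. Edges are added as in the definition of $\operatorname{apex}$, and $(c,c)$ is added to $I$. An old element belongs to $(M,i)$ if it belongs to $M$, and $c$ belongs to $(M,i)$ if $i=1$.

Then $H^{\mathfrak t}\mathfrak t^eA\cong\mathfrak t^e\operatorname{apex}(A)$. Strong surjections preserve and reflect having an out-neighbour, so $H^{\mathfrak t}$ preserves strong surjections.

For a play $w$, let $w^-$ be obtained by deleting all occurrences of $c$ and all bits $i$. Define $\kappa(w)$ to be $c$, $w^-$ or $(w^-,i)$, according as $w$ ends in $c$, in an old element, or in $(M,i)$. Naturality and (F1) are immediate. For (F2), both sides replace $w^-$ by its list of non-empty prefixes.

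Deletion preserves comparability, so $\kappa$ preserves all relations except possibly the new edges. Suppose $w$ ends in $a$, where $E(a,b)$, and $w$ is comparable with a play ending in $c$. The longer of the two plays contains $c$, so $|w^-|<k$. Hence $w^-b$ is an out-neighbour of $w^-$, and the new edges are preserved. Corollary 10 now gives the FVM theorem.

For the last claim, let $A$ be a loopless vertex, embedded in a symmetric edge $B$. Under (S1) and (S2), we would obtain a pathwise-embedding $FH^{\mathfrak t}\mathfrak t^eA\to FH^{\mathfrak t}\mathfrak t^eB$. Every label in $T(\mathfrak t^e\operatorname{apex}(A))$ would then occur in $T(\mathfrak t^e\operatorname{apex}(B))$. But $\operatorname{apex}(A)$ has two distinct non-adjacent vertices, whereas $\operatorname{apex}(B)$ is a triangle. $\square$

**Details of example 12.** The signature is one binary relation $I$. Let $H(C)$ consist of the non-empty subsets of $C$, with morphisms acting by direct image. Put $I(S,S')$ if $I(a,a)$, $I(b,b)$ and $I(a,b)$ hold for some $a\in S$ and $b\in S'$. This functor preserves strong surjections.

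Put $\kappa[S_1,\dots,S_m]=S_1\times\dots\times S_m$. It is natural and satisfies (F1). It is also a homomorphism. For two different positions, take a word containing the two witnesses. For a single position, take a word ending in a looped element.

Let $X$ be a set with $I$ interpreted as equality. Then $I$ on $H(X)$ says that two sets meet. Singletons $Y$ are defined by the rank 2 formula $\forall U\,\forall V\,(I(U,Y)\wedge I(V,Y)\to I(U,V))$. So a sentence of rank $k$ can say that there are $k-3$ sets each of whose Boolean cells contains a singleton. It holds exactly when $|X|\ge2^{k-3}$.

For $k\ge6$, the sets of sizes $k$ and $2^{k-3}$ are $\leftrightarrow_{\mathbb E_k}$-equivalent. This sentence separates their images. $\square$

**Details of example 13.** For the identity comonad, paths have at most one vertex, and the usual $A[K]$ satisfies (G2). Take $H=\mathrm{Id}$, $\mathbb D=\mathbb E_2$ and $\kappa=\varepsilon$. Then $H(A[K])\leftrightarrow_{\mathbb E_2}H(A)$ always holds. The bijection from two isolated vertices onto an edge is an o.p.e. for the identity comonad. These two digraphs are not $\leftrightarrow_{\mathbb E_2}$-equivalent. $\square$

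**Details of example 14.** Let $\partial\colon\mathbb F_2[X^2]\to\mathbb F_2[X]$ extend the first projection linearly, and put $H(X)=X^2\times\ker\partial$. Like every set functor, $H$ preserves surjections.

A Kleisli morphism for $\mathbb E_2$ is a pair $f_1\colon X\to Y$, $f_2\colon X^2\to Y$. Let $f_*$ extend $(x,y)\mapsto(f_1x,f_2(x,y))$ linearly, so that $\partial f_*=f_1\partial$. For $u=(a,b,w)$, put
$$f\cdot u=(f_1a,f_1b,f_*w),\qquad\gamma(u)=(a,a)+(b,a).$$
Define $\overline Hf$ by
$$[u]\mapsto f\cdot u,\qquad[u,(a',b',w')]\mapsto\big(f_1a',\ f_1b',\ f_*(w'+\gamma(u))+\gamma(f\cdot u)\big).$$
The last entry lies in $\ker\partial$, since $\partial\gamma(u)=a+b$. The intermediate $\gamma$-terms cancel under composition, so $\overline H$ is a functor. If $f$ comes from an ordinary function, then $f_*\gamma(u)=\gamma(f\cdot u)$, so $\overline H$ extends $H$. We thus have a Kleisli law, and it satisfies theorem 9 by corollary 10.

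Let $X$ be a coalgebra consisting of roots only. Then $\widehat H(X)$ equalises $\overline Hf$ and $\overline Hg$, where
$$f_1(x)=g_1(x)=[x],\qquad f_2(x,y)=[x,y],\qquad g_2(x,y)=[y].$$
Each $u=(a,b,0)$ is a root of $\widehat H(X)$. The maps $f_*$ and $g_*$ are injective and their images meet only in $0$. So $[u,(a',b',w')]$ is a child of $u$ exactly when $w'=\gamma(u)$. Such a $w'\in\ker\partial$ exists exactly when $a=b$. Hence $\widehat H$ sends the o.p.e. from two roots onto one root to a morphism that is not open. $\square$

### A.5 Proofs for section 4

**Proof of theorem 16.** Suppose $A_i\leftrightarrow^{\mathfrak t}B_i$ for all $i$. For large $K$, proposition 5 and admissibility give
$$\mathfrak tH(\vec A)\leftrightarrow H^{\mathfrak t}\big(\overrightarrow{\mathfrak tA}[K]\big)\cong_{\mathsf{Kl}}H^{\mathfrak t}\big(\overrightarrow{\mathfrak tB}[K]\big)\leftrightarrow\mathfrak tH(\vec B).$$
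So $\leftrightarrow^{\mathfrak t}$ is a congruence.

If the values of terms fall into finitely many classes, each operation acts on those classes by a fixed finite table. One bottom-up pass then computes the class of a term, which decides any invariant set. If there are infinitely many classes, there are uncountably many invariant sets, and only countably many of them are decidable. $\square$

**Proof of corollary 17.** By corollary 10 or theorem 7, each $H^{\mathfrak t}$ preserves $\leftrightarrow$ between translations of values of terms. So $\equiv_{\mathrm{MSO}_k}$ is a congruence on these values. It has finitely many classes, and the same bottom-up pass applies. $\square$

**Proof of theorem 18.** Use the signature $\{E,P,Q\}$ and the sentence $\varphi$ of section A.2. The generator is a point with empty relations. Let $S(A)$ be the universe of $A$ with one new point, and with empty relations. Let $D_L(A)$ be $D$ applied to the universe of $A$, with a subset marked when its size lies in $L$.

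Both operations $H$ are functors of the underlying set, and they send injections to embeddings. Let $\mathfrak t^e$ act on homomorphisms by direct image, so that it too preserves embeddings. Define $H^{\mathfrak t}(C)$ as $\mathfrak t^eH$ applied to the element sort of $C$.

Then $H^{\mathfrak t}$ preserves embeddings and satisfies $H^{\mathfrak t}\mathfrak t^e=\mathfrak t^eH$. By lemma 1, it has a Kleisli law for every $\mathbb E_k$. Finally, $S^{n-1}(1)$ has $n$ elements, so $D_L(S^{n-1}(1))\models\varphi$ exactly when $n\in L$. $\square$
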